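# Two-Sided Singularity in the Lyapunov Spectrum of Coupled Maps with a Conservation Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density of Lyapunov exponents is determined exactly for a family of conserving coupled map lattices. The family is obtained from the model of Grigoriev and Cross by adding random phases and pooling the nonlinearity over cells of $N\to\infty$ variables. The error at finite $N$ is bounded uniformly in the lattice size. For Laplacian coupling in one dimension, the Van Hove law obtained by counting diffusive modes is proved to hold precisely when there is no extensive chaos. In the chaotic phase the density diverges as $C_\pm|\lambda|^{-1/2}$ on both sides of zero, with amplitudes $0<C_+<C_-$ given by elliptic integrals. A fluctuating current makes the divergence logarithmic without changing the diffusion constant. Within this family, conservation is shown to be necessary and sufficient for a divergence at zero in a chaotic one-dimensional lattice, and the scaling function for weak violations is found. Bounds implying a singularity are also proved for deterministic nearest-neighbor lattices with negative slopes.

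## I. Introduction

A locally conserved quantity forces the long waves of a coupled map lattice (CML) to evolve slowly, however chaotic the short scales may be. Bohr, Grinstein and Jayaprakash [1] proposed that this produces a singularity at $\lambda=0$ in the density $n(\lambda)$ of Lyapunov exponents. Their exactly solved examples have a Jacobian that does not depend on the state.

Grigoriev and Cross [2] studied the nonlinear lattice
$$u^{t+1}=u^t+\Delta f(u^t),\qquad f(x)=ax+bz(1-z),\quad z={\rm frac}(x),\tag{1}$$
where $\Delta$ is the nearest-neighbor Laplacian. Their simulations gave $n\propto|\lambda|^{-1/2}$, which they interpreted as the Van Hove singularity of diffusive modes with $\lambda=-Dk^2$.

Several questions were left open. Why is there a weaker divergence at positive $\lambda$, where diffusion supplies no modes? Why does the $D$ read from the spectrum differ from the transport coefficient? Is conservation necessary and sufficient for the singularity?

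Later work concentrated on hydrodynamic Lyapunov modes. Eckmann and Gat [3] analyzed the slowest modes of products of random matrices with couplings of one sign. Yang and Radons [4] found numerically a quadratic dispersion in dissipative lattices. We know of no derivation of the singularity when the slow modes interact with a chaotic bulk whose exponents pass through zero.

Full spectra are known for large isotropic random matrices [5]. Mean-field equations have recently been derived for random neural networks [6,7], assuming an exchange of limits. These models have no conserved density.

We treat the following extension of (1). Each node of a periodic $d$-dimensional lattice of side $L$ carries $M$ variables, so there are $V=ML^d$ in all. The lattice is tiled by cubes of side $\ell$, and the $N=M\ell^d$ variables in a cube form a *cell*. The dynamics is
$$u^{t+1}=(1-\gamma)u^t+\Delta\left[au^t+\sigma F_0^t(u^t)\right]+\eta\sum_{p=1}^d\nabla_pF_p^t(u^t)+\epsilon F_{d+1}^t(u^t),\tag{2}$$
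$$F_p^t(u)_i=\frac1{\sqrt N}\sum_{j\in{\rm cell}(i)}\varphi(u_j+\theta^t_{p,ij}),\qquad \varphi(x)=\sqrt3\left[z(1-z)-\tfrac16\right].$$
Here $\nabla_p$ is the difference operator in direction $p$, and the phases $\theta$ are independent and uniform on $[0,1)$. We take $a,\sigma>0$, $\gamma,\eta,\epsilon\ge0$ and $\gamma+4da<2$. The sum of the variables is conserved exactly when $\gamma=\epsilon=0$.

Setting $d=N=1$ and $\theta=\gamma=\eta=\epsilon=0$ gives (1) with $b=\sqrt3\sigma$. We instead let $L$ and $N$ grow, at any relative rate. This includes a scalar lattice with a single conserved density ($M=1$), and a multicomponent lattice with strictly nearest-neighbor interactions ($\ell=1$).

Section II gives the limiting spectrum, and Section III proves the formula. Section IV determines the singularity. Section V treats violations of the conservation law, and Section VI treats deterministic lattices. Section VII summarizes the results and their limits.

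## II. Lyapunov Spectrum

### A. Tangent dynamics

The state $u^t$ depends only on earlier phases. The numbers ${\rm frac}(u^t_j+\theta^t_{p,ij})$ are therefore independent and uniform. Without approximation, the Jacobian of (2) is
$$J_t=A+N^{-1/2}\sum_{p=0}^{d+1}B_pX_p^t,\tag{3}$$
where $A=1-\gamma+a\Delta$, $B_0=\sigma\Delta$, $B_p=\eta\nabla_p$ for $1\le p\le d$, and $B_{d+1}=\epsilon$. Each $X^t_p$ has one $N\times N$ diagonal block per cell. All entries of these blocks are independent and uniform on $[-\sqrt3,\sqrt3]$.

With $\kappa_k=4\sum_p\sin^2(k_p/2)$, the Fourier symbols of $A$ and $\sum_pB_pB_p^*$ are
$$A_k=1-\gamma-a\kappa_k,\qquad\beta_k^2=\sigma^2\kappa_k^2+\eta^2\kappa_k+\epsilon^2 .$$

Let $\lambda_1\ge\dots\ge\lambda_V$ be the almost sure exponents of $\mathcal J_T=J_T\cdots J_1$. The limit $T\to\infty$ is always taken first. Define
$$\Phi_{L,N}(\lambda)=\frac1V\sum_j\max(\lambda,\lambda_j).$$
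This function is convex. Its right derivative $\nu_{L,N}(\lambda)$ is the fraction of exponents not exceeding $\lambda$. Its value at zero is the sum of the positive exponents per variable.

### B. Limiting form

For $s\ge0$ put
$$y=e^{2\lambda},\quad W=y+A_k^2+s\beta_k^2,\quad U=y-A_k^2-s\beta_k^2,\quad R=\sqrt{W^2-4yA_k^2}.$$
We will often use the identities
$$R^2=U^2+4ys\beta_k^2=(y-A_k^2)^2+2s\beta_k^2(y+A_k^2)+s^2\beta_k^4.\tag{4}$$
Writing $\langle\cdot\rangle$ for the average over $k\in[-\pi,\pi]^d$, let
$$\psi(\lambda,s)=\left\langle\ln\frac{W+R}2\right\rangle=\left\langle\int_0^{2\pi}\frac{d\omega}{2\pi}\ln\left(|e^{\lambda+i\omega}-A_k|^2+s\beta_k^2\right)\right\rangle,\tag{5}$$
$$\Phi(\lambda)=\tfrac12\max_{s\ge0}\,[\psi(\lambda,s)-s].\tag{6}$$

**Theorem 1.** *For $\lambda$ in any bounded interval,*
$$|\Phi_{L,N}(\lambda)-\Phi(\lambda)|\le C\xi,\qquad \xi=\frac{\ln(eN)}N+\frac1L,\tag{7}$$
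*with $C$ independent of $L$, $\ell$ and $M$.*

The proof is given in Section III. Below, $c$ and $C$ denote positive constants whose values may change.

### C. Density of exponents

By (5), $\psi$ is increasing and strictly concave in $s$. It is also convex in $\ln s$, and $s\psi_s\le1$. The maximizer $s(\lambda)$ in (6) is therefore unique, lies in $[0,1]$, and depends continuously on $\lambda$ and the couplings. When positive, it solves
$$\psi_s=\langle\beta_k^2/R\rangle=1.\tag{8}$$

Since $|U|\le R$, the derivative $\psi_\lambda=1+\langle U/R\rangle$ is continuous. Hence $\Phi$ is continuously differentiable. Theorem 1 and convexity then give, as $L,N\to\infty$,
$$\nu_{L,N}(\lambda)\to\nu(\lambda)=\tfrac12+\tfrac12\langle U/R\rangle_{s=s(\lambda)}.\tag{9}$$
As a check, inserting $A_k=0$ and $\beta_k=1$ gives $\nu=\min(e^{2\lambda},1)$, which is the triangle law [5].

Suppose that $s(\lambda)>0$. By (4), $R$ can vanish only if $k=0$, $\epsilon=0$ and $\lambda=\ln(1-\gamma)$. Apart from this case, the implicit function theorem makes $s(\lambda)$ and $\nu(\lambda)$ analytic, and
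$$n(\lambda)=\nu'(\lambda)=\langle I_k\rangle+\frac{\psi_{\lambda s}^2}{2|\psi_{ss}|},\qquad I_k=\frac{2ys\beta_k^2W}{R^3}\le\frac W{2R}.\tag{10}$$

Here $\psi_{\lambda s}=-\langle2y\beta_k^2R^{-2}\partial_yR\rangle$ with $|\partial_yR|\le1$, and $\psi_{ss}=-\langle\beta_k^4W/R^3\rangle<0$. By (4), these two integrands are bounded by $1/(2s)$ and $W/(4ys^2)$. The last term of (10) is thus continuous in $\lambda$ and the couplings wherever $s>0$, even at the exceptional point. Any divergence there comes from $\langle I_k\rangle$.

## III. Growth of Tangent Volumes

We compare the typical growth of tangent volumes with their mean-square growth, and then compute the latter. Moments of tangent volumes were studied in [8]. Determinants over space and time have been related to Lyapunov exponents and exterior powers in [7,9,10]. Throughout this section $P=d+2$.

### A. Typical and mean growth

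Barvinok [11] compared $\mathbb E\ln$ with $\ln\mathbb E$ for squared determinants one row at a time, with a constant loss per row. Antisymmetry allows a total loss that is only logarithmic.

**Lemma.** *Let $X$ be an $h\times N$ matrix with independent entries uniform on $[-\sqrt3,\sqrt3]$. Let $g=\sum_{|I|=|K|}c_{IK}\det X_{IK}$ be a nonzero combination of its minors, including the empty one, with coefficients in a real Euclidean space. Then, with an absolute constant $C_0$,*
$$\mathbb E\ln\|g\|^2\ge\ln\mathbb E\|g\|^2-C_0\sum_{j=1}^h\frac1j .$$

*Proof.* Distinct minors are orthogonal, and a minor of order $r$ has mean square $r!$. Regard $c_I=(c_{IK})_K$ as a vector-valued exterior form on $\mathbb R^N$. We may normalize so that
$$\mathbb E\|g\|^2=\sum_I|I|!\,\|c_I\|^2=1.$$

For a row $i$, write $g=g_0+\sum_lX_{il}g_l$, where $g_0$ and the $g_l$ do not involve that row. Let $G^{(i)}$ be the Gram matrix with entries $\mathbb E(g_l,g_{l'})$, $1\le l,l'\le N$.

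Take a unit vector $v$. Expansion along row $i$ shows that $\sum_lv_lg_l$ is a combination of minors with row sets $I\setminus\{i\}$, where $i\in I$. Its coefficient forms are, up to sign, the contractions of the $c_I$ with $v$. Contraction with a unit vector does not increase the norm of an exterior form, so
$$\|G^{(i)}\|_{\rm op}\le\sum_{I\ni i}(|I|-1)!\,\|c_I\|^2 .$$
The right sides sum over $i$ to at most 1. We can therefore choose a row whose Gram matrix $G$ has $\|G\|_{\rm op}\le1/h$.

Condition on the value $x$ of this row. The conditional mean of $\|g\|^2$ is
$$Y=\alpha+2\,\mathbf b\cdot x+x\cdot Gx,\qquad \alpha=\mathbb E\|g_0\|^2,\quad \mathbf b_l=\mathbb E(g_0,g_l).$$
We have $\mathbb EY=\alpha+{\rm Tr}\,G=1$, and the Cauchy–Schwarz inequality gives $|\mathbf b|^2\le\alpha\|G\|_{\rm op}$. The entries of $x$ are symmetric with fourth moment less than 3. Hence
$${\rm Var}\,Y\le4|\mathbf b|^2+2\,{\rm Tr}\,G^2\le4/h.$$

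We now use two inequalities of Carbery and Wright [12]. Let $Q$ be a nonzero polynomial of degree at most two, evaluated at a uniform point of a convex body of any dimension. Then, with absolute constants,
$$\mathbb EQ^4\le C(\mathbb EQ^2)^2,\qquad \Pr\left(|Q|\le\varepsilon\,\mathbb E|Q|\right)\le C\varepsilon^{1/2}.$$
The first, applied to $Y-1$, gives $\Pr(Y<\frac12)\le C/h^2$. The second, applied to $Y$, gives $\mathbb E[\ln^2Y;\,Y<\frac12]\le C$.

Since $Y-1-\ln Y\le(Y-1)^2$ for $Y\ge\frac12$,
$$-\mathbb E\ln Y\le{\rm Var}\,Y+\Pr(Y<\tfrac12)^{1/2}\,\mathbb E[\ln^2Y;\,Y<\tfrac12]^{1/2}\le C_0/h.$$
For fixed $x$, $g$ is a combination of minors of the remaining $h-1$ rows. Induction on $h$ completes the proof. ∎

Let $\wedge^m$ denote the matrix of minors of order $m$, with the Hilbert–Schmidt norm. Define
$$S_m=\sum_{j\le m}\lambda_j=\lim_{T\to\infty}\frac{\mathbb E\ln\|\wedge^m\mathcal J_T\|^2}{2T},\qquad \bar S_m=\lim_{T\to\infty}\frac{\ln\mathbb E\|\wedge^m\mathcal J_T\|^2}{2T}.$$

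Stack the $P$ blocks belonging to one cell and one time step into a $PN\times N$ matrix $X$. With all other blocks fixed, $J_t$ has the form $J'+B'XB''$. By the Laplace and Cauchy–Binet expansions, $\wedge^mJ_t$ is a combination of minors of $X$. The same then holds for $\wedge^m\mathcal J_T$.

Reveal the $VT/N$ stacked blocks one at a time. At each step apply the Lemma, taking as coefficients polynomials in the unrevealed blocks, with the mean-square norm. Together with Jensen's inequality this gives
$$\bar S_m-\frac{C_0V\ln(ePN)}{2N}\le S_m\le\bar S_m .$$

Now $V\Phi_{L,N}=\max_m[S_m+(V-m)\lambda]$. If $\bar\Phi$ is defined in the same way from $\bar S_m$, then
$$0\le\bar\Phi-\Phi_{L,N}\le C\ln(eN)/N.\tag{11}$$

### B. Space-time determinant

Let $\mathcal T_m=\mathbb E[\wedge^mJ_1\otimes\wedge^mJ_1]$. The number $\mathbb E\|\wedge^m\mathcal J_T\|^2$ is a sum of entries of the power $\mathcal T_m^T$, and it bounds the modulus of every entry. Hence $e^{2\bar S_m}$ is the spectral radius of $\mathcal T_m$.

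Parseval's identity on the circle $|\zeta|=e^\lambda$ gives
$$Z_T:=\int\frac{d\arg\zeta}{2\pi}\,\mathbb E|\det(\zeta^T-\mathcal J_T)|^2=\sum_me^{2\lambda T(V-m)}\,{\rm Tr}\,\mathcal T_m^T ,$$
and all terms are nonnegative. The spectral radius of any matrix $\mathcal T$ equals $\limsup|{\rm Tr}\,\mathcal T^T|^{1/T}$, also along even $T$. Therefore
$$2\bar\Phi=\limsup_{T\ {\rm even}}\ \Omega^{-1}\ln Z_T,\qquad\Omega=VT.\tag{12}$$

Consider the space-time lattice with period $T$ in time. It has $\Omega$ variables and $\Omega/N$ cells, labelled by $c$. Let $\mathcal S$ be the cyclic time shift and put $\mathcal D=\zeta\mathcal S-A$. Block elimination gives
$$|\det(\zeta^T-\mathcal J_T)|=\Big|\det\Big(\mathcal D-N^{-1/2}\sum_pB_pX_p\Big)\Big|.$$

Expand this by the Cauchy–Binet formula in the maximal minors of $(\mathcal D,B_0,\dots,B_{d+1})$. In each cell $c$, a nonzero term omits some number $r_c\le N$ of columns of $\mathcal D$ and uses $r_c$ columns of the $B_p$. It carries one random minor of order $r_c$ from that cell. Orthogonality of the minors yields
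$$\mathbb E|\det(\zeta^T-\mathcal J_T)|^2=\sum_{r}p_r\prod_c\frac{r_c!}{N^{r_c}},\tag{13}$$
where $p_r$ is the sum of the squared moduli of the maximal minors of type $r=(r_c)$.

By Cauchy–Binet again, $p_r$ is the coefficient of $\prod_cx_c^{r_c}\tilde x_c^{N-r_c}$ in
$$\mathcal P(x,\tilde x)=\det\Big(\sum_pB_p\,x\,B_p^*+\mathcal D\,\tilde x\,\mathcal D^*\Big).$$
Here $x$ and $\tilde x$ are diagonal matrices that are constant on each cell.

For constant arguments the determinant is a product over Fourier modes:
$$\Pi(s):=\mathcal P(s,1)=\prod_{k,\omega}\left(|\zeta e^{i\omega}-A_k|^2+s\beta_k^2\right)^M.$$
Put $\tau=\sqrt{(W+R)/2}$ and $\tau'=e^\lambda A_k/\tau$, so that $|\tau'|\le\tau$. Each bracket equals $|\tau-\tau'e^{i(\omega+\arg\zeta)}|^2$. The product over the $T$ frequencies is $|\tau^T-\tau'^Te^{iT\arg\zeta}|^2$.

Let $\psi_L(s)$ be (5) with the average taken over the $L^d$ lattice wave vectors. For even $T$ and all $s\ge0$ we obtain
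$$\Pi(s)\le4^Ve^{\Omega\psi_L(s)},\qquad \Pi(s)\ge e^{\Omega\psi_L(s)}\ \text{ if }\ {\rm Re}\,\zeta^T\le0 .\tag{14}$$
The last condition holds on half of the circle.

### C. Upper bound

Let $q$ be a positive diagonal matrix, constant on cells, and let $s$ be the mean of the $q_c^2$. We claim that
$$\det q\cdot\mathcal P(q,q^{-1})\le\Pi(s).\tag{15}$$

By continuity we may assume $\epsilon>0$, so that $\beta=(\sum B_pB_p^*)^{1/2}$ is invertible. Set
$$\mathcal B=\beta^{-1}(B_0,\dots,B_{d+1}),\qquad \hat q=\mathcal B\,(q\oplus\dots\oplus q)\,\mathcal B^*,\qquad\mathcal E=\beta^{-1}\mathcal D.$$
By the Schur complement formula, the left side of (15) is $\det\beta^2\,\det H$, where
$$H=\begin{pmatrix}\hat q&\mathcal E\\-\mathcal E^*&q\end{pmatrix}.$$
Concavity of $\ln\det$ on positive matrices gives
$$|\det H|^2\le\det\frac{HH^*+H^*H}2=\det(\hat q^2+\mathcal E\mathcal E^*)\,\det(q^2+\mathcal E^*\mathcal E).$$

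Since $\mathcal B\mathcal B^*=1$, we have $\hat q^2\le\mathcal B(q^2\oplus\dots\oplus q^2)\mathcal B^*$. Pass to the Fourier basis in space, time and the component index. In this basis $\mathcal E$ is diagonal. Every diagonal entry of $q^2$, and of the upper bound for $\hat q^2$, equals $s$. Hadamard's inequality bounds each of the last two determinants by $\Pi(s)/\det\beta^2$. This proves (15).

All coefficients of $\mathcal P$ are nonnegative, so (15) gives $p_r\le\Pi(s)\prod_cq_c^{-2r_c}$. Choose $q_c^2=(r_c+1)/N$ and use $r!\le(r+1)^{r+1}e^{-r}$. The corresponding term of (13) is then at most
$$[e(N+1)]^{\Omega/N}e^{-\Omega s}\,\Pi(s).$$
There are $(N+1)^{\Omega/N}$ terms. By (12) and (14),
$$2\bar\Phi\le\max_{s\ge0}[\psi_L(s)-s]+\frac{\ln[e(N+1)^2]}N.\tag{16}$$

### D. Lower bound

We use Gurvits's method [13] for bounding coefficients of stable polynomials. A polynomial is *stable* if it vanishes identically, or has no zero with all variables in the open upper half-plane. The polynomial $\mathcal P$ is stable, because it is the determinant of a linear combination of positive semidefinite matrices. Stability is preserved by differentiation and by fixing a variable at a real value [14]. It is therefore preserved by extracting a coefficient.

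Consider a stable polynomial $\sum_{j\le PN}a_jx^j$ in one variable with $a_j\ge0$. Its zeros are real, so its coefficients form a log-concave sequence without internal zeros. If $a_j>0$, then $a_jx^j$ is the largest term for some $x>0$. Hence
$$a_j\ge\frac1{PN+1}\,\inf_{x>0}\,x^{-j}\sum_ia_ix^i .$$
If $a_j=0$ the infimum vanishes, and the inequality still holds.

Take all $r_c$ equal to one integer $\rho N$, and apply this inequality to each variable of $\mathcal P$ in turn:
$$p_r\ge(PN+1)^{-2\Omega/N}\inf_{x,\tilde x>0}\frac{\mathcal P(x,\tilde x)}{\prod_cx_c^{\rho N}\tilde x_c^{(1-\rho)N}}.$$

The logarithm of the ratio is convex in $(\ln x,\ln\tilde x)$. It is also invariant under the space-time translations that permute the cells, and these act transitively. Averaging over them shows that constant $x$ and $\tilde x$ suffice. By homogeneity the infimum is $\inf_{s>0}s^{-\rho\Omega}\Pi(s)$.

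Keep only this term of (13). Using $r!\ge(r/e)^r$, (12) and (14), we find
$$2\bar\Phi\ge\inf_{s>0}\,[\psi_L(s)-\rho\ln s+\rho\ln\rho-\rho]-\frac{2\ln(PN+1)}N .\tag{17}$$

Let $s_*\le1$ maximize $\psi_L(s)-s$. If $s_*=0$, take $\rho=0$, and the infimum is $\psi_L(0)$.

Otherwise $\psi_L'(s_*)=1$, and we take $\rho=\lfloor Ns_*\rfloor/N$. Convexity in $\ln s$ and monotonicity give
$$\psi_L(s)\ge\psi_L(s_*)+s_*\ln(s/s_*),\qquad\psi_L(s)\ge\psi_L(0).$$
Combine these with weights $\rho/s_*$ and $1-\rho/s_*$, and use $\rho\ln(\rho/s_*)-\rho\ge-s_*$. The infimum in (17) is then at least
$$\psi_L(s_*)-s_*-\frac{\psi_L(s_*)-\psi_L(0)}{Ns_*}.$$

To bound the last term, put $\Lambda^2=1+\max_k\beta_k^2/(2y)$. For $0<s\le s_*$, the last form of (4) gives $R(s_*)\le\Lambda(s_*/s)^{1/2}R(s)$. Thus $\psi_L'(s)\le\Lambda(s_*/s)^{1/2}$, and $\psi_L(s_*)-\psi_L(0)\le2\Lambda s_*$. In both cases,
$$2\bar\Phi\ge\max_{s\ge0}[\psi_L(s)-s]-\frac{2\Lambda+2\ln(PN+1)}N.\tag{18}$$

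It remains to replace $\psi_L$ by $\psi$. We have
$$\tau=\tfrac12\sum_\pm\sqrt{(e^\lambda\pm A_k)^2+s\beta_k^2}\ \ge e^\lambda .$$
This is Lipschitz in $k$, uniformly for $s\in[0,1]$. Hence $\psi_L-\psi=O(1/L)$ on that interval. Equations (11), (16) and (18) now prove Theorem 1. ∎

## IV. Singularity of the Density

### A. Onset of chaos

Since $|A_k|\le1$, we have $\psi(0,0)=0$. The slope of $\psi(0,s)$ at $s=0$ is
$$\Gamma=\left\langle\frac{\beta_k^2}{1-A_k^2}\right\rangle .$$
Write $s_0=s(0)$. By concavity, the conditions $\Gamma>1$, $s_0>0$ and $\Phi(0)>0$ are equivalent. They define the *chaotic phase*, in which the sum of the positive exponents is extensive.

The case closest to (1) is $d=1$ with $\gamma=\eta=\epsilon=0$. There
$$\Gamma=\frac{\sigma^2}{a^2}\left\langle\frac2{2-a\kappa_k}-1\right\rangle=\frac{\sigma^2}{a^2}\left[\frac1{\sqrt{1-2a}}-1\right].$$
The values $a=0.4$, $b=1.3$ used in [2] give $\Gamma\approx4.35$.

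### B. Positive and negative sides

**Theorem 2.** *Let $d=1$ and $\gamma=\eta=\epsilon=0$.*

*(a) If $\Gamma>1$, put $w=\sigma\sqrt{s_0}$. Then $n(\lambda)\sim C_\pm|\lambda|^{-1/2}$ as $\lambda\to0^\pm$, where*
$$C_\pm=\frac1{2\pi}\int_0^\infty\frac{w^2x^4\,dx}{[(ax^2\pm1)^2+w^2x^4]^{3/2}},\qquad0<C_+<C_-.\tag{19}$$

*(b) If $\Gamma\le1$, the Van Hove law holds: $\nu(0)=1$, and $1-\nu(-\delta)\sim\pi^{-1}\sqrt{\delta/a}$ as $\delta\to0^+$.*

*Proof of (a).* Near $\lambda=0$, $s(\lambda)$ is close to $s_0>0$. The two forms of (4) give $R\ge ck^2$ and $R\ge|y-A_k^2|\ge c|\lambda|-Ck^2$. Together they imply $R\ge c(|\lambda|+k^2)$.

Put $k=|\lambda|^{1/2}x$. By (10), $|\lambda|I_k\le C/(1+x^2)$. For fixed $x$, as $\lambda\to0^\pm$,
$$W\to2,\qquad U/|\lambda|\to2(ax^2\pm1),\qquad s\beta_k^2/\lambda^2\to w^2x^4 .$$
Dominated convergence gives $|\lambda|^{1/2}\langle I_k\rangle\to C_\pm$, and the other term of (10) is bounded. Comparing the two integrands gives $C_+<C_-$.

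*Proof of (b).* Here $s_0=0$, so (9) gives $\nu(0)=1$. Let $\lambda=-\delta$. The quantity $1-A_k^2$ is comparable to $k^2$, so we can fix $K$ such that $1-A_k^2\ge4\delta$ for $|k|\ge k_1=K\sqrt\delta$.

We first show that $s=s(-\delta)$ is $O(\delta)$. Suppose $s>0$. From (4):

- For $|k|<k_1$, we have $\beta_k^2/R\le C\delta/\sqrt s$.
- For $|k|\ge k_1$, we have $R\ge y-A_k^2\ge\frac12(1-A_k^2)$, and so $\beta_k^2/R\le\beta_k^2/(1-A_k^2)+C\delta$.
- For $|k|\ge1$, we have $R\ge y-A_k^2+cs$, which lowers the previous bound by a multiple of $s$.

Equation (8) therefore implies
$$1\le\Gamma+C\delta+C\delta^{3/2}s^{-1/2}-cs .$$
Since $\Gamma\le1$, it follows that $s=O(\delta)$.

For $|k|\ge k_1$ we now have $U\ge ck^2$, and hence $1-U/R\le4ys\beta_k^2/U^2=O(\delta)$. For $k=\sqrt\delta\,x$ with $|x|<K$, the ratio $U/R$ tends almost everywhere to ${\rm sign}(ax^2-1)$. Inserting both facts in (9) proves (b). ∎

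Part (a) also applies to finite systems. It shows that $\nu$ is Hölder continuous with exponent $\frac12$ near zero. Taking difference quotients in (7) with step $\xi^{2/3}$ gives $|\nu_{L,N}-\nu|\le C\xi^{1/3}$ there. The fraction of exponents between $0$ and $\lambda$ is thus $2C_\pm|\lambda|^{1/2}(1+o(1))$ throughout the window
$$\xi^{2/3}\ll|\lambda|\ll1.$$

### C. Effective diffusion constants

The amplitudes can be evaluated in closed form. Put $D_0=\sqrt{a^2+w^2}$ and $\mu_\pm=\frac12(1\mp a/D_0)$. Let $\mathbf K(\mu)$ and $\mathbf E(\mu)$ be the complete elliptic integrals with parameter $\mu$. Then
$$C_\pm=\frac{(1-\mu_\pm)\mathbf K(\mu_\pm)-(1-2\mu_\pm)\mathbf E(\mu_\pm)}{2\pi\sqrt{D_0}}.\tag{20}$$

To derive this, let $Q=1+2\alpha t^2+t^4$ with $\alpha=\pm a/D_0$. The substitution $x=t/\sqrt{D_0}$ in (19) gives
$$2\pi\sqrt{D_0}\,C_\pm=(1-\alpha^2)\int_0^\infty t^4Q^{-3/2}dt.$$
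Set $j(\alpha)=\int_0^\infty Q^{-1/2}dt=\mathbf K(\frac{1-\alpha}2)$. By the symmetry $t\to1/t$, the integral above equals $\frac12j+\alpha j'$. Equation (20) follows from $2\mu(1-\mu)\,d\mathbf K/d\mu=\mathbf E-(1-\mu)\mathbf K$.

At $\lambda=0$, equation (8) reads $\sigma^{-2}=\langle\kappa_k^2/R\rangle$, where $R$ depends on the couplings only through $a$ and $w$. Thus $w$ increases from $0$ to $\infty$ as $\sigma$ increases from the threshold. The ratio $C_+/C_-$ tends to $0$ at the onset of chaos and to $1$ in strong chaos.

Fitting the negative side to a Van Hove law would give the diffusion constant $(2\pi C_-)^{-2}$. This tends to $a$ at onset and diverges as $\sigma\to\infty$. The transport coefficient, however, is always $a$. Indeed, the terms $F^t_p(u^t)_i$ in (2) are independent with mean zero, so $u$ obeys an exact linear Langevin equation with correlations proportional to $A_k^{|t|}$.

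In fact no statistic of $u$ determines $C_\pm$. Replacing $\varphi(x)$ by $\varphi(2x)$ leaves the law of the whole process $u^t$ unchanged, but doubles $\sigma$ in (3). In this model the Lyapunov spectrum therefore carries information that correlation functions do not, a possibility raised in [2].

### D. Other currents and higher dimensions

For a conserving lattice with small $k$ and $\lambda$,
$$I_k\simeq\frac12\,\frac{s_0\beta_k^2}{[(\lambda+a|k|^2)^2+s_0\beta_k^2]^{3/2}}.$$
Each wave vector contributes a line of unit weight, centered at $-a|k|^2$, with width $\sqrt{s_0}\,\beta_k$. Mode counting neglects this width. For Laplacian coupling the width is comparable to the shift, so part of every line lies at positive $\lambda$. For $\eta>0$ the width dominates.

A zero of the noise coupling in the Brillouin zone plays a related role in the superdiffusion of monitored fermions [15].

**Theorem 3.** *Let $\gamma=\epsilon=0$ and $\Gamma>1$, and put $w=\sigma\sqrt{s_0}$. As $\lambda\to0$ from either side,*
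$$n(\lambda)\sim\frac{\ln(1/|\lambda|)}{2\pi\eta\sqrt{s_0}}\qquad(d=1,\ \eta>0),$$
$$n(\lambda)\sim\frac{w^2\ln(1/|\lambda|)}{8\pi(a^2+w^2)^{3/2}}\qquad(d=2,\ \eta=0).$$
*If $d=2$ and $\eta>0$, or if $d\ge3$, the density is finite and continuous at zero.*

*Proof.* Let $j=1$ if $\eta>0$ and $j=2$ otherwise, so that $\beta_k$ is comparable to $|k|^j$. As in Theorem 2(a), $R\ge c(|\lambda|+|k|^j)$. Hence $I_k\le C/(|\lambda|+|k|^j)$. For $d>j$, dominated convergence gives continuity.

For $d=j$, fix a large $K$. The regions $|k|^j<K|\lambda|$ and $|k|>1/K$ give contributions that stay bounded as $\lambda\to0$. Between them, $|k|^jI_k$ equals
$$\frac1{2\eta\sqrt{s_0}}\quad(j=1),\qquad\frac{w^2}{2(a^2+w^2)^{3/2}}\quad(j=2),$$
up to a uniform error that vanishes as $\lambda\to0$ and then $K\to\infty$. The integral of $(2\pi)^{-d}|k|^{-d}$ over this region is asymptotic to $\pi^{-1}\ln(1/|\lambda|)$ for $d=1$, and to $(4\pi)^{-1}\ln(1/|\lambda|)$ for $d=2$. ∎

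Transport is diffusive with $D=a$ in all these cases. Mode counting would predict an inverse square root in one dimension and a finite step in two. Both predictions fail here.

## V. Violation of the Conservation Law

**Theorem 4.** *Let $d=1$.*

*(a) In the chaotic phase, $n(\lambda)\to\infty$ as $\lambda\to0$ if and only if $\gamma=\epsilon=0$. Otherwise $n$ is analytic near zero.*

*(b) Fix $a$, $\sigma$ and $s_0$ as in Theorem 2(a). Let $(\lambda,\gamma,\eta^2,\epsilon)=\delta\,(\hat\lambda,\hat\gamma,\hat\eta^2,\hat\epsilon)$, with $\hat\lambda+\hat\gamma$ and $\hat\epsilon$ not both zero. Then*
$$\lim_{\delta\to0^+}\delta^{1/2}n(\lambda)=\frac1{2\pi}\int_0^\infty\frac{v(x)\,dx}{[(\hat\lambda+\hat\gamma+ax^2)^2+v(x)]^{3/2}},\tag{21}$$
*where $v(x)=s_0(\sigma^2x^4+\hat\eta^2x^2+\hat\epsilon^2)$.*

*Proof.* For (a), the divergence follows from Theorems 2 and 3. If $\gamma>0$ or $\epsilon>0$, then $\lambda=0$ is not the exceptional point of Section II C, so $n$ is analytic there.

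For (b), continuity gives $s\to s_0$, and the last term of (10) stays bounded. We also have $R\ge c(\delta+k^2)$. If $\hat\epsilon>0$, this follows from $R^2\ge4ys\beta_k^2$. Otherwise we combine that inequality with $R\ge|y-A_k^2|\ge c\delta-Ck^2$.

Put $k=\sqrt\delta\,x$. Then $U/\delta\to2(\hat\lambda+\hat\gamma+ax^2)$ and $s\beta_k^2/\delta^2\to v(x)$, while $\delta I_k\le C/(1+x^2)$. Dominated convergence gives (21). ∎

A nonlinear violation of strength $\epsilon$ thus rounds the singularity to a height of order $\epsilon^{-1/2}$ over a width of order $\epsilon$. A weak linear violation only moves it to $\ln(1-\gamma)$, because $J_t/(1-\gamma)$ is again a conserving Jacobian when $\epsilon=0$. Both effects were seen qualitatively in the simulations of [2].

## VI. Deterministic Lattices

When the slope of $f$ is negative throughout, a singularity can be proved without random phases or large cells. Consider $u^{t+1}=u^t+\Delta f(u^t)$ on a ring of $L\ge3$ sites.

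An example is $f(x)=ax-g({\rm frac}\,x)$, with $0<a<\frac12$ and any $g\in C^1[0,1]$ satisfying $g'>a$. Its orbits are bounded, because $1+a\Delta$ contracts vectors of zero sum.

**Theorem 5.** *Take any orbit along which $-b_2\le f'\le-b_1<0$ and whose exponents $\lambda_{(1)}\le\dots\le\lambda_{(L)}$ exist. Then*
$$c\,(m/L)^2\le\lambda_{(m)}\le C\,(m/L)^2,\qquad2\le m\le L,$$
*where $c$ and $C$ depend only on $b_1$ and $b_2$.*

The fraction of exponents in $(0,\lambda]$ is therefore comparable to $\sqrt\lambda$ for $L^{-2}\ll\lambda\le1$. Eckmann and Gat [3] obtained asymptotic values of the lowest exponents for independent matrices of an equivalent form. Theorem 5 gives only the order of magnitude, but it covers every $m$ and needs no independence.

*Proof.* The Jacobian is $J_t=1-\Delta G_t$, where $G_t$ is diagonal with entries in $[b_1,b_2]$. Let
$$\Sigma_m=\sum_{j\le m}\lambda_{(j)}=-\lim_{T\to\infty}T^{-1}\ln\|\wedge^m\mathcal J_T^{-1}\|.$$

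*Lower bound.* Conjugate every $J_t$ by $(\varepsilon-\Delta)^{1/2}$, which does not change the exponents. As $\varepsilon\to0$, the conjugated matrix tends, uniformly in $t$, to
$$1+(-\Delta)^{1/2}G_t(-\Delta)^{1/2}\ge1-b_1\Delta .$$
The minimax principle and submultiplicativity of the operator norm give
$$\Sigma_m\ge\sum_{j=1}^m\ln\left(1+4b_1\sin^2\frac{\pi\lfloor j/2\rfloor}L\right).$$
Hence all exponents are nonnegative, and $\lambda_{(m)}\ge\Sigma_m/m\ge c(m/L)^2$ for $m\ge2$.

*Upper bound.* The inverse transpose of $J_t$ is
$$\mathcal W_t=(1-G_t\Delta)^{-1}=(1-Q_t)^{-1}(1+2G_t)^{-1},$$
where $Q_t$ has nearest-neighbor entries $G_{t,i}/(1+2G_{t,i})<\frac12$. Each entry of $\mathcal W_t$ is thus a convergent sum over walks with positive weights.

Fomin's identity [16] expresses a minor of such a matrix as a sum over families of walks from its row indices to its column indices. Each walk must avoid the loop-erasures of the earlier walks. Each family is counted with its weight and the sign of the induced permutation.

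On a ring the loop-erasures are disjoint arcs, so the permutation is a cyclic shift. For odd $m$ every cyclic shift is even. All entries of $\wedge^m\mathcal W_t$ are then nonnegative, and discarding families gives lower bounds for them.

Let $m\ge3$ be odd. Choose $m$ consecutive disjoint arcs of $l=\lfloor L/m\rfloor$ sites each. Let $\phi_j$ equal $\sin[\pi x/(l+1)]$ at the sites $x=1,\dots,l$ of arc $j$, and zero elsewhere. It is a Dirichlet eigenvector of $-\Delta$ on that arc, with eigenvalue at most $(\pi m/L)^2$.

The walks confined to arc $j$ sum to the inverse of the restriction of $1-G_t\Delta$ to that arc. This inverse has nonnegative entries. It therefore maps $\phi_j$ to at least $\vartheta\phi_j$, where $\vartheta=[1+b_2(\pi m/L)^2]^{-1}$.

Keeping only families with one walk in each arc, we get, entry by entry,
$$(\wedge^m\mathcal W_t)(\phi_1\wedge\dots\wedge\phi_m)\ge\vartheta^m\,\phi_1\wedge\dots\wedge\phi_m .$$
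Iteration gives $\Sigma_m\le\pi^2b_2m^3/L^2$ for odd $m\ge3$.

For any $m$ with $2m+1\le L$, it follows that $\lambda_{(m)}\le\Sigma_{2m+1}/(m+2)\le C(m/L)^2$. For larger $m$, the bound $\lambda_{(m)}\le\ln(1+4b_2)$ suffices. ∎

## VII. Conclusions

We have obtained the complete limiting Lyapunov spectrum of a nonlinear conserving lattice in which the slow modes interact with extensive chaos. Several numerical observations of [2] become theorems for this lattice: the inverse square root, the weaker divergence on the positive side, the mismatch of diffusion constants, and the different effects of linear and nonlinear violations. The suggestion of [2] that conservation is necessary and sufficient for a divergence at zero holds throughout the chaotic phase of (2) in one dimension.

The Van Hove explanation needs to be amended. In the chaotic phase, the type of singularity is set by how fast the fluctuating part of the Jacobian vanishes as $k\to0$. For Laplacian coupling in one dimension this happens to give the same exponent as mode counting. For a fluctuating current in one dimension, and for Laplacian coupling in two, it gives a logarithm.

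Theorems 1–4 require random phases. At fixed $N$ they resolve the square-root singularity only down to $|\lambda|$ of order $(\ln N/N)^{2/3}$. Theorem 5 has neither restriction, but it requires negative slopes, which places zero at the edge of the spectrum. A proof for the deterministic map (1) with slopes of both signs remains open.
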